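\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Gelfand models and the shift of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In [J. Algebraic Combin. 36 (2012), 175--207] Caselli and Fulci decompose the
Gelfand model of $G(r,p,q,n)$, for $\GCD(p,n)=1,2$, by means of the projective
Robinson--Schensted correspondence. We give a short proof of their theorem.
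Each submodule in question is an eigenspace of the operator that shifts colors,
and an explicit map turns this operator into the one that defines the split
representations. No character is computed, and the hypothesis on $\GCD(p,n)$
turns out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

A representation of a finite group is called a Gelfand model if every
irreducible complex representation occurs in it exactly once. The symmetric
group has one with a basis indexed by involutions \cite{IRS,APR}. Caselli
\cite{Ca2} extended this construction to the projective reflection groups
$G=G(r,p,q,n)$ with $\GCD(p,n)=1,2$. His model $M$ has a basis indexed by the
absolute involutions of the dual group $G^*$, and every $S_n$-conjugacy class
$c$ of these spans a submodule $M(c)$. Caselli and Fulci
\cite[Theorem 10.1]{CF2} proved that
\begin{equation}\label{goal}
M(c)\cong\bigoplus_{[\lambda]\in\Sh(c)}\rho_{[\lambda]}^{\iota(c)}.
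\end{equation}
Here $\Sh(c)$ is the set of Robinson--Schensted shapes of the elements of $c$,
and $\iota(c)$ is $0$ or $1$ according as these elements are symmetric or
antisymmetric. The superscript selects one constituent of a representation that
splits on restriction from $G(r,n)$ to $G(r,p,n)$.

The proof in \cite{CF2}, the only one known to us, rests on the main theorems
of \cite{Ca2} and \cite{CF1}. It classifies the split conjugacy classes,
computes the difference characters of the split representations, and matches
them with character sums over antisymmetric matrices. A further argument with
induced modules then separates the antisymmetric classes. We replace all of
this with two observations.
\begin{itemize}
\item The lifts to $G(r,n)$ of the elements of $c$ span a $G(r,n)$-module, and
multiplication of matrices by a scalar of order $p$ gives an operator $Z$ on
it. The module $M(c)$ is an eigenspace of $Z$, with eigenvalue determined by
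$\iota(c)$.
\item Read one color at a time, a symmetric matrix in $G(r,n)$ is a family of
involutions, and an antisymmetric one is a family of permutations. The lifted
module can therefore be decomposed color by color. If all colors are treated
alike, $Z$ becomes a cyclic shift of tensor factors, whose eigenspaces define
the representations $\rho^k_{[\lambda]}$.
\end{itemize}
Apart from the standard description of the irreducible representations, we use
only Young's rule and classical properties of the Robinson--Schensted--Knuth
correspondence. In particular we do not assume that $M$ is a model, nor any
special case of \eqref{goal}. The argument gives \eqref{goal} for every
$G(r,p,q,n)$.

Several ingredients have earlier sources. Our realization of the irreducible
representations of $G(r,n)$ on colorings is that of Mazorchuk and Stroppel
\cite{MS}. They also treat the irreducible representations of $G(r,p,n)$, and
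they assemble a model for $G(r,n)$ color by color from the one for symmetric
groups; Proposition \ref{sym} is their construction, refined by conjugacy
classes and made compatible with $Z$. Describing split representations as
eigenspaces goes back at least to Stembridge \cite{Ste}, and shift operators
are used for this purpose by Ariki \cite{Ar}. Lifts of symmetric classes occur
in \cite[\S9]{CF2}, and a related passage from $G(r,n)$ to $G(r,p,n)$ occurs in
\cite{Ma}. What we add is the use of a single operator $Z$ on both sides of
\eqref{goal}, together with the treatment of antisymmetric classes through the
regular representation.

The paper is organized as follows. Section \ref{not} fixes the notation and
describes the irreducible representations. In Section \ref{model} we define $M$
and realize $M(c)$ as an eigenspace. Sections \ref{Sym} and \ref{Asym}
decompose the lifted modules for symmetric and antisymmetric classes, and
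Section \ref{last} deduces the main result, Theorem \ref{main}.

\section{Notation and prerequisites}\label{not}

Put $[n]=\{1,\dots,n\}$, $\Z_r=\Z/r\Z$ and $\zeta_k=e^{2\pi\sqrt{-1}/k}$. If
$x_1,\dots,x_n$ is the standard basis of $\C^n$, the group $G(r,n)$ consists of
the linear maps
\[
g:x_i\mapsto\zeta_r^{z_i(g)}x_{|g|(i)},\qquad |g|\in S_n,\quad z_i(g)\in\Z_r.
\]
These are the colored permutations of \cite{Ca2,CF2}, whose matrices are
displayed there in transposed form. For $\sigma\in S_n$ we have
\begin{equation}\label{colors}
z_i(gh)=z_i(h)+z_{|h|(i)}(g),\qquad
z_i(\sigma g\sigma^{-1})=z_{\sigma^{-1}(i)}(g).
\end{equation}
Let $z(g)=\sum_iz_i(g)$. Fix divisors $p,q$ of $r$ with $pq\mid rn$, and put
$d=r/p$. The subgroup $G(r,p,n)$ is defined by $z(g)\equiv0\pmod p$. Its
quotient by the scalar group $C_q=\langle\zeta_qI\rangle$ is $G=G(r,p,q,n)$,
and the \emph{dual group} is $G^*=G(r,q,p,n)$.

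A \emph{coloring} is a map $f:[n]\to\Z_r$, and its \emph{sizes} are the numbers
$n_j=|f^{-1}(j)|$. We write $\sigma f=f\circ\sigma^{-1}$ and
$\langle g,f\rangle=\sum_iz_i(g)f(i)$. The \emph{pattern}
$\sigma_{f,j}\in S_{n_j}$ is obtained by restricting $\sigma$ to $f^{-1}(j)$
and identifying the domain and the image with $[n_j]$ in increasing order. Thus
\begin{equation}\label{chain}
(\tau\sigma)_{f,j}=\tau_{\sigma f,j}\,\sigma_{f,j}.
\end{equation}
If $f$ and $f'$ have the same sizes, a permutation $\sigma$ with $\sigma f=f'$
is determined by its patterns $\sigma_{f,j}$, and these can be prescribed
arbitrarily.

Let $\Fer(r,n)$ be the set of families of partitions
$\lambda=(\lambda^{(j)})_{j\in\Z_r}$ of total size $n$. The \emph{shift}
$\lambda\mapsto(\lambda^{(j+d)})_{j\in\Z_r}$ generates an action of $\Z_p$. We
write $[\lambda]$ for the orbit of $\lambda$ and $m_p(\lambda)$ for the order
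of its stabilizer, which divides $\GCD(p,n)$. The orbits with
$\sum_jj|\lambda^{(j)}|\equiv0\pmod q$ form the set $\Fer(r,q,p,n)$.

Denote by $\sh(w)$ the Robinson--Schensted shape of a permutation $w$. Every
partition is a shape, and $\sh(w^{-1})=\sh(w)$. The \emph{data} of
$v\in G(r,n)$ are the coloring $f:i\mapsto z_i(v)$ and the patterns
$w_j=|v|_{f,j}$; we write $v\sim(f;w_j)$. The shape of $v$ under the
correspondence of Stanton and White \cite{SW} is
$\Sh(v)=(\sh(w_j))_{j\in\Z_r}$. Clearly
\begin{equation}\label{scalar}
\zeta_p^{-1}v\sim(f-d;\,w_{j+d}).
\end{equation}
Hence the shapes of the lifts of an element of $G^*$ form an orbit in
$\Fer(r,q,p,n)$. This orbit is its shape under the projective
Robinson--Schensted correspondence \cite[\S10]{Ca1}. For a subset $X$ of
$G(r,n)$ or $G^*$, let $\Sh(X)$ be the set of shapes of its elements.

Let $V_\mu$ be the Specht module of a partition $\mu$, and let
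$U_k=\bigoplus_{\mu\vdash k}V_\mu$ (so $U_0=\C$). With one formal symbol $e_f$
for each coloring $f$, of sizes $n_j$, put
\[
R=\bigoplus_f e_f\otimes U_{n_0}\otimes\cdots\otimes U_{n_{r-1}}.
\]
For $g\in G(r,n)$ and $\sigma=|g|$ define
\begin{align*}
g\Big(e_f\otimes\bigotimes_ju_j\Big)&=\zeta_r^{\langle g,f\rangle}\,
 e_{\sigma f}\otimes\bigotimes_j\sigma_{f,j}u_j,\\
Z\Big(e_f\otimes\bigotimes_ju_j\Big)&=e_{f-d}\otimes\bigotimes_ju_{j+d}.
\end{align*}
By \eqref{colors} and \eqref{chain} the first formula is an action of $G(r,n)$.
Moreover $Z^p=1$ and $Zg=\zeta_p^{z(g)}gZ$, so $Z$ commutes with $G(r,p,n)$. We
have $R=\bigoplus_\lambda\rho_\lambda$, where $\rho_\lambda$ is spanned by the
tensors with $u_j\in V_{\lambda^{(j)}}$ for all $j$. The summands of
$\rho_\lambda$ indexed by the various $f$ are permuted transitively. So
$\rho_\lambda$ is induced from the external product of the $G(r,n_j)$-modules
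$\zeta_r^{jz(\cdot)}\otimes V_{\lambda^{(j)}}$; that is, it is the usual
irreducible representation indexed by $\lambda$.

The operator $Z$ carries $\rho_\lambda$ to the module indexed by the shift of
$\lambda$. If $m=m_p(\lambda)$, then $S=Z^{p/m}$ preserves $\rho_\lambda$ and
satisfies $S^m=1$ and $Sg=\zeta_m^{z(g)}gS$. Such an operator is called an
\emph{associator}. We set
\[
\rho^k_{[\lambda]}=\{u\in\rho_\lambda:Su=\zeta_m^ku\},\qquad k\in\Z_m.
\]
This is a $G(r,p,n)$-module, and applying $Z$ shows that up to isomorphism it
does not depend on the representative $\lambda$. By Clifford theory (see
\cite[\S6]{Ste} and \cite{Ca1}), the $\rho^k_{[\lambda]}$ with
$[\lambda]\in\Fer(r,q,p,n)$ and $k\in\Z_{m_p(\lambda)}$ are the irreducible
representations of $G$, each listed once.

\begin{remark}
For $m=2$ the superscripts depend on the sign of $S$, so we check that ours are
those of \cite[\S6]{CF2}. There $\rho_\lambda$ is induced from a module
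$Y\otimes Y$ for $G(r,n/2)\times G(r,n/2)$, and the associator is
$t\otimes y_1\otimes y_2\mapsto ts\otimes y_2\otimes y_1$, where $t\in S_n$ is
a coset representative and $s$ exchanges $i$ and $i+n/2$ for all $i\le n/2$. In
our realization $Y\otimes Y$ is the part of $\rho_\lambda$ where $f$ takes
values in $\{0,\dots,r/2-1\}$ exactly on $[n/2]$. The vector $y_1$ records the
first half of $f$ and the first $r/2$ tensor factors, and $y_2$ records the
rest, with colors lowered by $r/2$. Since $s$ is increasing on each half of
$[n]$, its patterns are trivial, and so $S(y_1\otimes y_2)=s(y_2\otimes y_1)$.
As $S$ commutes with $t$, the two associators coincide.
\end{remark}

\begin{lem}\label{eigen}
Let $\Lambda\subseteq\Fer(r,n)$ be stable under the shift. As a
$G(r,p,n)$-module, the $\zeta_p^k$-eigenspace of $Z$ on
$\bigoplus_{\lambda\in\Lambda}\rho_\lambda$ is isomorphic to
$\bigoplus_{[\lambda]\subseteq\Lambda}\rho^k_{[\lambda]}$.
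\end{lem}

\begin{proof}
We may assume that $\Lambda=[\lambda]$ is one orbit, of length $\ell=p/m$. An
eigenvector whose component in $\rho_\lambda$ is $u$ must equal
$\sum_{i=0}^{\ell-1}\zeta_p^{-ki}Z^iu$. This sum lies in the eigenspace exactly
when $Z^\ell u=\zeta_p^{k\ell}u$, that is, when $Su=\zeta_m^ku$. So the
projection to $\rho_\lambda$ is the required isomorphism.
\end{proof}

\section{The model and its lift}\label{model}

An element $v\in G^*$ is an \emph{absolute involution} if $v\bar v=1$. A lift
$\tilde v\in G(r,q,n)$ is unitary, so this means $\tilde v=\omega\tilde v^{t}$
with $\omega\in C_p$, and transposing gives $\omega=\pm1$. Thus either all
lifts of $v$ are symmetric matrices, or $p$ is even and all are antisymmetric.
We call $v$ \emph{symmetric} or \emph{antisymmetric} accordingly.

For permutations $\sigma,w$ with $w^2=1$, let $\inv_w(\sigma)$ be the number of
$2$-cycles $(i\;i')$ of $w$ with $i<i'$ and $\sigma(i)>\sigma(i')$. A pair is
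inverted by $\tau\sigma$ when it is inverted at exactly one of the two steps,
so
\begin{equation}\label{cocycle}
\inv_w(\tau\sigma)\equiv\inv_w(\sigma)+\inv_{\sigma w\sigma^{-1}}(\tau)\pmod2.
\end{equation}
The space $M$ of \cite{Ca2} has a basis $C_v$ indexed by the absolute
involutions of $G^*$. For $g\in G(r,p,n)$, $\sigma=|g|$, and $f$ the coloring
of a lift of $v$, put $a(g,v)=f(1)-f(\sigma^{-1}(1))$ and
\begin{equation}\label{action}
\varrho(g)C_v=
\begin{cases}
\zeta_r^{\langle g,f\rangle}(-1)^{\inv_{|v|}(\sigma)}\,C_{\sigma v\sigma^{-1}}
 &\text{if $v$ is symmetric},\\[2pt]
\zeta_r^{\langle g,f\rangle}\zeta_r^{a(g,v)}\,C_{\sigma v\sigma^{-1}}
 &\text{if $v$ is antisymmetric}.
\end{cases}
\end{equation}
This is independent of the lift of $v$ because $p\mid z(g)$. It depends only on
the image of $g$ in $G$ because $q\mid\sum_if(i)$. We make no assumption on
$\GCD(p,n)$; that $\varrho$ is a representation is part of Proposition
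\ref{lift}.

Let $c$ be an orbit of absolute involutions under conjugation by $S_n$. We
write $M(c)$ for the span of the $C_v$ with $v\in c$, and
$\tilde c\subseteq G(r,n)$ for the set of all lifts of elements of $c$. Put
$\iota(c)=0$ if these are symmetric and $\iota(c)=1$ otherwise.

Let $X^0$ and $X^1$ be the sets of symmetric and antisymmetric matrices in
$G(r,n)$. For $X\subseteq X^\iota$ let $L(X)$ be the vector space with basis
$E_v$, $v\in X$. For $g\in G(r,n)$, $\sigma=|g|$ and $v\sim(f;w_j)$ in
$X^\iota$, define
\[
gE_v=\zeta_r^{\langle g,f\rangle}\,\varepsilon(\sigma,v)\,E_{\sigma v\sigma^{-1}},
\qquad ZE_v=E_{\zeta_p^{-1}v},
\]
where $\varepsilon(\sigma,v)=(-1)^{\inv_{|v|}(\sigma)}$ if $\iota=0$ and
$\varepsilon(\sigma,v)=1$ if $\iota=1$. By \eqref{colors} and \eqref{cocycle},
$L(X^\iota)$ is a $G(r,n)$-module, and again $Zg=\zeta_p^{z(g)}gZ$. The factor
$\zeta_r^{a(g,v)}$ has been left out. As we now see, its only role is to select
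an eigenvalue.

\begin{prop}\label{lift}
Let $\iota=\iota(c)$. Then $M(c)$ is a $G(r,p,n)$-module isomorphic to the
$\zeta_p^{\iota}$-eigenspace of $Z$ on $L(\tilde c)$.
\end{prop}

\begin{proof}
The operator $Z$ permutes cyclically the basis vectors indexed by the $p$ lifts
of each $v\in c$. Since $z_1(\zeta_p\tilde v)=z_1(\tilde v)+d$, the eigenspace
has the basis
\[
D_v=\sum_{\tilde v\text{ lift of }v}\zeta_r^{\iota z_1(\tilde v)}E_{\tilde v},
\qquad v\in c.
\]
Let $g\in G(r,p,n)$ and $\sigma=|g|$. The scalar in $gE_{\tilde v}$ is the same
for all lifts of $v$, and \eqref{colors} gives
$z_1(\tilde v)=a(g,v)+z_1(\sigma\tilde v\sigma^{-1})$. Therefore
\[
gD_v=\zeta_r^{\langle g,f\rangle}\,\varepsilon(\sigma,\tilde v)\,
\zeta_r^{\iota a(g,v)}D_{\sigma v\sigma^{-1}},
\]
which is \eqref{action} with $D$ in place of $C$.
\end{proof}

\section{The symmetric classes}\label{Sym}

Let $N_k$ be the $S_k$-module with basis $C_w$, for $w\in S_k$ with $w^2=1$,
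and action $\sigma C_w=(-1)^{\inv_w(\sigma)}C_{\sigma w\sigma^{-1}}$. Let
$N_{k,h}$ be the submodule spanned by the $C_w$ such that $w$ has $h$ fixed
points. Let $P_{k,h}$ be the set of partitions of $k$ with exactly $h$ columns
of odd length.

We use two classical facts. For $\alpha\vdash k$, cut $[k]$ into consecutive
intervals $A_1,A_2,\dots$ of lengths $\alpha_1,\alpha_2,\dots$, and let
$S_\alpha\le S_k$ be the subgroup preserving each interval. Let $K_{\mu\alpha}$
be the number of semistandard tableaux of shape $\mu$ and content $\alpha$.
\begin{enumerate}
\item[(Y)] \emph{Young's rule} \cite[Propositions 7.18.7 and 7.10.5]{Sta}. The
space of $S_\alpha$-invariants of $V_\mu$ has dimension $K_{\mu\alpha}$, and
the matrix $(K_{\mu\alpha})$ is unitriangular. Hence an $S_k$-module is
determined by the dimensions of its spaces of $S_\alpha$-invariants.
\item[(K)] \emph{Knuth's theorem} \cite[Theorem 4]{Kn}. The
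Robinson--Schensted--Knuth correspondence gives a bijection from symmetric
matrices of nonnegative integers with row sums $\alpha$ to semistandard
tableaux of content $\alpha$, under which the trace is the number of odd
columns. In particular, $P_{k,h}$ is the set of shapes of the involutions in
$S_k$ with $h$ fixed points.
\end{enumerate}

The next lemma is due to Inglis, Richardson and Saxl \cite{IRS}; see also
\cite{APR}. We include a proof. For other deductions of this kind from tableau
correspondences, see \cite{PPS}.

\begin{lem}\label{irs}
There is an isomorphism of $S_k$-modules $\theta_k:N_k\to U_k$ that maps
$N_{k,h}$ onto $\bigoplus_{\mu\in P_{k,h}}V_\mu$ for every $h$.
\end{lem}

\begin{proof}
We count the $S_\alpha$-invariants of $N_{k,h}$, one $S_\alpha$-orbit of
involutions at a time. If $w$ has a $2$-cycle $t$ inside an interval $A_i$,
then $t\in S_\alpha$ and $tC_w=-C_w$, so the orbit of $w$ supports no nonzero
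invariant. Otherwise every $2$-cycle of $w$ joins two different intervals and
is inverted by no element of $S_\alpha$. Then the orbit sum spans the
invariants supported on that orbit.

To an orbit of the second kind attach the matrix $a_{ij}=|w(A_i)\cap A_j|$. It
is symmetric, with row sums $\alpha$ and trace $h$. Given such a matrix, the
corresponding $w$ are obtained by dividing each $A_i$ into subsets $A_{ij}$ of
sizes $a_{ij}$, fixing each $A_{ii}$ pointwise, and matching $A_{ij}$ with
$A_{ji}$ for $i<j$. They form a single orbit. By (K), the invariants therefore
have dimension $\sum_{\mu\in P_{k,h}}K_{\mu\alpha}$. By (Y),
$N_{k,h}\cong\bigoplus_{\mu\in P_{k,h}}V_\mu$. Now sum over $h$.
\end{proof}

\begin{prop}\label{sym}
There is an injective homomorphism of $G(r,n)$-modules $\Phi:L(X^0)\to R$ that
commutes with $Z$ and maps $L(b)$ onto
$\bigoplus_{\lambda\in\Sh(b)}\rho_\lambda$ for every $S_n$-conjugacy class
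$b\subseteq X^0$.
\end{prop}

\begin{proof}
A matrix $v\sim(f;w_j)$ is symmetric if and only if $|v|$ is an involution
preserving each set $f^{-1}(j)$. So the elements of $X^0$ are parametrized by
an arbitrary coloring $f$ and arbitrary $w_j\in S_{n_j}$ with $w_j^2=1$. Let
$\sigma\in S_n$ and write $\sigma_j=\sigma_{f,j}$. By \eqref{chain}, and
because each $2$-cycle of $|v|$ lies in one set $f^{-1}(j)$,
\begin{equation}\label{symconj}
\sigma v\sigma^{-1}\sim(\sigma f;\,\sigma_jw_j\sigma_j^{-1}),\qquad
\inv_{|v|}(\sigma)=\sum_j\inv_{w_j}(\sigma_j).
\end{equation}
Fix one isomorphism $\theta_k$ for each $k$, and define
\[
\Phi(E_v)=e_f\otimes\bigotimes_{j\in\Z_r}\theta_{n_j}(C_{w_j}).
\]
For each fixed $f$ this is a tensor product of isomorphisms, so $\Phi$ is
injective. It commutes with $G(r,n)$ by \eqref{symconj}. It commutes with $Z$
by \eqref{scalar}, since the same maps $\theta_k$ are used for all colors.

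By \eqref{symconj}, a class $b$ consists of all $v\sim(f;w_j)$ in $X^0$ such
that $f$ has prescribed sizes $n_j$ and each $w_j$ has a prescribed number
$h_j$ of fixed points. By Lemma \ref{irs}, $\Phi(L(b))$ is the sum of the
$\rho_\lambda$ with $\lambda^{(j)}\in P_{n_j,h_j}$ for all $j$. By (K), these
$\lambda$ are exactly the elements of $\Sh(b)$.
\end{proof}

\section{The antisymmetric classes}\label{Asym}

In this section $r$ is even and $r'=r/2$. The place of Lemma \ref{irs} is taken
by the decomposition of the regular representation.

\begin{lem}\label{reg}
There is a linear isomorphism
$\eta_k:\C S_k\to\bigoplus_{\mu\vdash k}V_\mu\otimes V_\mu$ such that, for all
$\sigma,\tau,w\in S_k$,
\begin{enumerate}
\item $\eta_k(\tau w\sigma^{-1})=(\sigma\otimes\tau)\,\eta_k(w)$;
\item $\eta_k(w^{-1})$ is obtained from $\eta_k(w)$ by exchanging the two tensor
factors.
\end{enumerate}
\end{lem}

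\begin{proof}
Each $V_\mu$ is defined over $\mathbb R$, so it has a basis in which $S_k$ acts
by orthogonal matrices $\pi_\mu(w)$. Identify $V_\mu\otimes V_\mu$ with the
space of square matrices by $x\otimes y\mapsto yx^{t}$. Then
$\sigma\otimes\tau$ acts by $A\mapsto\pi_\mu(\tau)A\,\pi_\mu(\sigma)^{-1}$, and
the exchange of factors is transposition. So the Wedderburn isomorphism
$\eta_k(w)=(\pi_\mu(w))_{\mu\vdash k}$ has both properties.
\end{proof}

\begin{prop}\label{asym}
There is an injective homomorphism of $G(r,n)$-modules $\Phi:L(X^1)\to R$ that
commutes with $Z$ and maps $L(b)$ onto
$\bigoplus_{\lambda\in\Sh(b)}\rho_\lambda$ for every $S_n$-conjugacy class
$b\subseteq X^1$.
\end{prop}

\begin{proof}
A matrix $v\sim(f;w_j)$ is antisymmetric if and only if $|v|$ is an involution
exchanging $f^{-1}(j)$ and $f^{-1}(j+r')$ for each $j$. So the elements of
$X^1$ are parametrized by a coloring $f$ with $n_j=n_{j+r'}$ and permutations
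$w_j\in S_{n_j}$ subject only to $w_{j+r'}=w_j^{-1}$. With
$\sigma_j=\sigma_{f,j}$, equation \eqref{chain} gives
\begin{equation}\label{asymconj}
\sigma v\sigma^{-1}\sim(\sigma f;\,\sigma_{j+r'}w_j\sigma_j^{-1}).
\end{equation}
Fix one isomorphism $\eta_k$ for each $k$, and define
\[
\Phi(E_v)=e_f\otimes\bigotimes_{\{j,\,j+r'\}}\eta_{n_j}(w_j).
\]
The product runs over the $r'$ pairs of opposite colors, and the first and
second factors of $\eta_{n_j}(w_j)$ are placed in positions $j$ and $j+r'$. By
Lemma \ref{reg}(2), it does not matter which member of a pair is called $j$.
Consequently $\Phi$ commutes with $Z$, by \eqref{scalar}. It commutes with
$G(r,n)$ by \eqref{asymconj} and Lemma \ref{reg}(1). It is injective because,
for each fixed $f$, it is a tensor product of injective maps.

By \eqref{asymconj}, a class $b$ consists of all elements of $X^1$ whose
coloring has prescribed sizes $n_j$. Hence $\Phi(L(b))$ is the sum of the
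$\rho_\lambda$ with $\lambda^{(j)}=\lambda^{(j+r')}\vdash n_j$ for all $j$.
These $\lambda$ are exactly the elements of $\Sh(b)$, since
$w_0,\dots,w_{r'-1}$ are arbitrary and $\sh(w_j^{-1})=\sh(w_j)$.
\end{proof}

\section{The main result and a further generalization}\label{last}

For $\GCD(p,n)=1,2$ the following is \cite[Theorem 10.1]{CF2}.

\begin{thm}\label{main}
Let $G=G(r,p,q,n)$ be any projective reflection group. Then
$M=\bigoplus_cM(c)$, where $c$ runs over the $S_n$-conjugacy classes of
absolute involutions in $G^*$, and for each $c$ there is an isomorphism of
$G$-modules
\[
M(c)\cong\bigoplus_{[\lambda]\in\Sh(c)}\rho^{\iota(c)}_{[\lambda]}.
\]
\end{thm}

\begin{proof}
The first assertion is clear from \eqref{action}. The set $\tilde c$ is a union
of $S_n$-conjugacy classes in $X^{\iota(c)}$. By Proposition \ref{sym} or
\ref{asym}, $\Phi$ is an isomorphism of $G(r,n)$-modules from $L(\tilde c)$
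onto $\bigoplus_{\lambda\in\Sh(\tilde c)}\rho_\lambda$, and it commutes with
$Z$. It therefore identifies the $\zeta_p^{\iota(c)}$-eigenspaces of $Z$ on the
two sides. The first eigenspace is $M(c)$, by Proposition \ref{lift}. The
second is the stated sum, by Lemma \ref{eigen}, since $\Sh(\tilde c)$ is the
union of the orbits in $\Sh(c)$. Finally, $C_q$ acts trivially on $M(c)$, so
this isomorphism of $G(r,p,n)$-modules is one of $G$-modules.
\end{proof}

Summing over $c$ recovers Caselli's theorem that $M$ is a model when
$\GCD(p,n)=1,2$, and describes $M$ in all other cases.

\begin{cor}\label{whole}
With $[\lambda]$ ranging over $\Fer(r,q,p,n)$, we have
\[
M\cong\bigoplus_{[\lambda]}\rho^0_{[\lambda]}\ \oplus
\bigoplus_{[\lambda]:\ m_p(\lambda)\text{ even}}\rho^1_{[\lambda]}.
\]
Thus $M$ is always multiplicity free. It is a Gelfand model if and only if
$m_p(\lambda)\le2$ for all $[\lambda]\in\Fer(r,q,p,n)$, and in particular
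whenever $\GCD(p,n)=1,2$.
\end{cor}

\begin{proof}
We use the descriptions of $\Sh(b)$ in the proofs of Propositions \ref{sym} and
\ref{asym}. Each $\lambda\in\Fer(r,n)$ belongs to $\Sh(b)$ for exactly one
class $b\subseteq X^0$. It belongs to $\Sh(b)$ for a class $b\subseteq X^1$,
again unique, exactly when $r$ is even and $\lambda^{(j)}=\lambda^{(j+r/2)}$
for all $j$. In both cases $b\subseteq G(r,q,n)$ if and only if
$q\mid\sum_jj|\lambda^{(j)}|$. Antisymmetric matrices yield absolute
involutions only for $p$ even, and then the condition
$\lambda^{(j)}=\lambda^{(j+r/2)}$ says that $m_p(\lambda)$ is even. Now apply
Theorem \ref{main}.
\end{proof}

By \cite[Theorem 4.5]{Ca2}, $\dim M$ also equals the dimension of a Gelfand
model when $\GCD(p,n)=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod8$. Being
multiplicity free, $M$ is a Gelfand model for these groups too.

\begin{exa}
Let $G=G(4,4,1,4)$ and let $\lambda$ consist of four single boxes, so that
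$m_4(\lambda)=4$. The $24$-dimensional module $\rho_\lambda$ splits into four
constituents of dimension $6$. Two classes $c$ have shape $[\lambda]$. Their
lifts are, respectively, the $24$ diagonal matrices and the $24$ antisymmetric
matrices in which each color occurs once. The first class affords
$\rho^0_{[\lambda]}$ and the second affords $\rho^1_{[\lambda]}$, while
$\rho^2_{[\lambda]}$ and $\rho^3_{[\lambda]}$ do not occur in $M$.
\end{exa}

\end{document}
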